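\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Polynomiality of Scarf's Algorithm\\ on Arborescence Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scarf's algorithm finds a fractional stable matching in a hypergraph by alternating between two kinds of pivots. Chandrasekaran, Faenza, He, and Sethuraman proved that, on an arborescence hypergraph $(V,E)$, a suitable pivoting rule makes it return an integral stable matching within $|V|$ iterations and $O(|V||E|)$ time. We give a short proof of their theorem. Using a greedy procedure of Demange, we write down in advance every basis that the algorithm visits, and we check this list directly. The cardinal bases on the list are triangular, so no theory of network matrices is needed. The proof applies without change to all subtree hypergraphs.
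\end{abstract}

\section{Introduction}

Scarf~\cite{Scarf} introduced his pivoting algorithm to find core allocations of balanced games. Aharoni and Fleiner~\cite{AF} observed that it also yields a fractional stable matching in any hypergraph whose nodes rank their incident hyperedges. Computing such a matching is PPAD-complete~\cite{KPRST}, so polynomial bounds on the algorithm can be expected only for structured instances.

Faenza, He, and Sethuraman~\cite{FHS} obtained such a bound for stable marriage. Chandrasekaran, Faenza, He, and Sethuraman~\cite{CFHS} then obtained one for arborescence hypergraphs. Their proof, the only one known to us, represents the bases of a network matrix by spanning trees, describes pivots through augmenting paths, and carries a three-part invariant of the current tree through each iteration. In this paper we show that the run of the algorithm has a closed form, which is much easier to verify.

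\paragraph{Our Contributions.}
Let $H=(V,E)$ be a hypergraph that contains the singleton $e_i=\{i\}$ for each node $i$. In a \emph{hypergraphic preference system} $(H,\succ)$, each node $i$ ranks the hyperedges containing it by a strict order $\succ_i$, with $e_i$ last. We write $f\succeq_i e$ if both hyperedges contain $i$ and either $f\succ_i e$ or $f=e$. A vector $x\in\{0,1\}^E$ is a \emph{stable matching} if each $e\in E$ has a node $i\in e$ with
\begin{equation}\label{eq:stable}
\sum_{f\,:\,f\succeq_i e}x_f=1 .
\end{equation}

We call $H$ an \emph{arborescence hypergraph} if $V$ is the arc set of an arborescence in which every hyperedge forms a directed path. We call $H$ a \emph{subtree hypergraph} if there is a forest on $V$ in which every hyperedge induces a connected subgraph. The first class lies in the second: join two arcs whenever the head of one is the tail of the other. As in~\cite{CFHS}, the arborescence (or the forest) is part of the input. The following statement contains the main theorem of~\cite{CFHS}.

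\begin{theorem}\label{thm:main}
Let $(H=(V,E),\succ)$ be a hypergraphic preference system in which $H$ is an arborescence hypergraph or, more generally, a subtree hypergraph. For a suitable pivoting rule, Scarf's algorithm returns a stable matching after at most $|V|-1$ iterations, and it can be implemented in $O(|V||E|)$ time.
\end{theorem}

The idea is to let the nodes choose hyperedges greedily, from the leaves upwards. We show that each iteration of Scarf's algorithm replaces the singleton of one node by that node's choice. The only external result we use is the lemma of Scarf that defines the ordinal pivot (Lemma~\ref{lem:scarf}).

We make three remarks on earlier work. First, our input matrices, including the dummy row and the order of the columns, are those of~\cite{CFHS}. That paper also discovered that the entering columns move from left to right and that each one displaces the singleton of its largest node, and it used the first fact to bound the running time. Our contribution is the closed form for the bases, which gives both facts at once.

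Second, the greedy procedure is due to Demange~\cite{Demange}, who used it to construct stable outcomes in hierarchies; see Igarashi and Elkind~\cite{IE} for its form in hedonic games on trees. On arborescence hypergraphs, our run coincides with the one in~\cite{CFHS}, because the same columns leave. Demange's procedure is therefore the combinatorial interpretation asked for in the conclusion of that paper.

Third, other methods already find stable matchings of subtree hypergraphs in polynomial time. Cs\'aji reduced the problem to the kernel algorithm of~\cite{PIM} (see the account in~\cite{CK}), and Bir\'o, Cs\'aji, and Schlotter~\cite{BCS} gave a recursive algorithm. Recently, Chandrasekaran and Kalathur~\cite{CK} extended the kernel approach to network hypergraphs. These results do not bound the number of pivots in Scarf's algorithm, and we know of no earlier such bound for subtree hypergraphs.

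Section~\ref{sec:prelim} describes the algorithm and its input, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:lex}, which is not needed for the theorem, shows that the standard lexicographic rule produces the same run.

\section{Preliminaries}\label{sec:prelim}

We number the nodes in Section~\ref{sec:order}, define the input matrices in Section~\ref{sec:matrices}, and recall Scarf's algorithm in Section~\ref{sec:alg}. Throughout, $n=|V|\ge1$ and $m=|E|\ge n$. We abbreviate $(S\setminus\{f\})\cup\{e\}$ to $S-f+e$.

\subsection{Subtree Hypergraphs}\label{sec:order}

Root each component of the forest, and number the nodes $1,\dots,n$ so that every node is smaller than its parent. This takes $O(n)$ time. Following~\cite{CFHS}, add an isolated dummy node $0$ whose only hyperedge is $e_0=\{0\}$. The \emph{top} of a hyperedge $e$ is its largest node, $\max e$. The forest enters the proof only through the next observation.

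\begin{lemma}\label{lem:top}
If hyperedges $e$ and $f$ intersect and $\max e\le\max f$, then $\max e\in f$.
\end{lemma}

\begin{proof}
Let $v\in e\cap f$. Since a hyperedge is connected, its top is its node nearest the root. So both tops lie on the path from $v$ to the root, along which the numbers increase. Hence $\max e$ lies on the path from $v$ to $\max f$, and $f$ contains this path.
\end{proof}

\subsection{The Input Matrices}\label{sec:matrices}

The matrices $A$ and $C$ have a row for each node $0,\dots,n$ and a column for each hyperedge, including $e_0$. From left to right, the columns are $e_0,\dots,e_n$, followed by blocks $S_1,\dots,S_n$. Block $S_i$ lists the non-singleton hyperedges with top $i$, from best to worst under $\succ_i$.

Let $A$ be the incidence matrix and $b$ the all-ones vector. Row $i$ of $C=(c_{i,e})$ assigns the values $m,m-1,\dots,0$ first to the columns that do not contain $i$, from left to right, and then to the columns that contain $i$, from best to worst under $\succ_i$. Thus $c_{i,e_i}=0$, and row $0$ decreases from left to right apart from its first entry.

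\subsection{Scarf's Algorithm}\label{sec:alg}

\begin{definition}[Cardinal basis, cardinal pivot]
A set $B$ of $n+1$ columns is a \emph{feasible cardinal basis} if the submatrix $A_B$ is nonsingular and the solution $x$ of $Ax=b$ supported on $B$ is nonnegative. We call $x$ the \emph{extreme point} of $B$.

Given an entering column $e\notin B$, let $y=A_B^{-1}A_e$. The \emph{leaving candidates} are the columns $f\in B$ that minimize $x_f/y_f$ subject to $y_f>0$. A \emph{pivoting rule} picks one candidate $f$, and the \emph{cardinal pivot} replaces $B$ by $B-f+e$.
\end{definition}

\begin{definition}[Ordinal basis]
A set $O$ of columns \emph{dominates} column $e$ \emph{in row} $i$ if $c_{i,e}\le c_{i,f}$ for all $f\in O$. It is an \emph{ordinal basis} if $|O|=n+1$ and it dominates every column in some row.
\end{definition}

The next lemma holds for every matrix $C$ that has distinct entries within each row and satisfies $c_{i,e_i}<c_{i,e}<c_{i,e_j}$ for all $j\ne i$ and all non-singleton columns $e$. Our matrix has these properties.

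\begin{lemma}[Scarf~\cite{Scarf}]\label{lem:scarf}
Let $O$ be an ordinal basis and let $f\in O$. If $O\setminus\{f\}$ contains a non-singleton column, then there is exactly one column $e\notin O$ for which $O-f+e$ is an ordinal basis.
\end{lemma}

The \emph{ordinal pivot} with leaving column $f$ replaces $O$ by this basis.

Scarf's algorithm starts from $B=\{e_0,\dots,e_n\}$ and $O=B-e_0+e$, where $e$ is the leftmost non-singleton column. (If there is none, it returns the extreme point of $B$ at once.) An \emph{iteration} consists of a cardinal pivot in which the column of $O\setminus B$ enters $B$, followed by an ordinal pivot in which the column that has just left $B$ also leaves $O$. As soon as $B=O$, the algorithm stops and returns the extreme point of $B$.

\section{Polynomiality of Scarf's Algorithm on Subtree Hypergraphs}\label{sec:proof}

In Section~\ref{sec:greedy} we define two lists of sets of columns. We check that the first consists of feasible cardinal bases in Section~\ref{sec:cardinal}, and that the second consists of ordinal bases in Section~\ref{sec:ordinal}. In Section~\ref{sec:finish} we conclude that the algorithm follows these lists.

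\subsection{The Greedy Hyperedges}\label{sec:greedy}

\begin{definition}[Greedy hyperedges; cf.~\cite{Demange}]
For $i=0,1,\dots,n$ in turn, call a hyperedge $e$ with top $i$ \emph{eligible} if $e\succ_j g_j$ for every $j\in e\setminus\{i\}$. Let $g_i$ be the best eligible hyperedge with top $i$ under $\succ_i$.
\end{definition}

The singleton $e_i$ is eligible, so $g_i$ exists. Two properties are immediate from the definition.
\begin{itemize}
\item[(G1)] If $j\in g_i$, then $g_i\succeq_j g_j$.
\item[(G2)] If $e$ has top $i$, then $g_i\succeq_i e$, or $g_j\succeq_j e$ for some $j\in e$ with $j<i$.
\end{itemize}
Call a node $k$ \emph{active} if $g_k\ne e_k$. Nodes $0$ and $1$ are not active, since each is the top of its singleton only. Define
\begin{align*}
B_k&=\{e_0,g_1,\dots,g_k,e_{k+1},\dots,e_n\}&&\text{for }0\le k\le n,\\
O_k&=\{g_1,\dots,g_k,e_k,e_{k+1},\dots,e_n\}&&\text{for active }k.
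\end{align*}
If $k\ge1$ is not active, then $B_k=B_{k-1}$. If $k$ is active, then
\begin{equation}\label{eq:lists}
B_k=B_{k-1}-e_k+g_k,\qquad O_k=B_{k-1}-e_0+g_k=B_k-e_0+e_k .
\end{equation}

\subsection{Cardinal Bases and the Pivoting Rule}\label{sec:cardinal}

Each $B_k$ contains exactly one hyperedge with each top. This alone makes it feasible.

\begin{lemma}\label{lem:cardinal}
Let $B=\{h_0,\dots,h_n\}$ be a set of columns with $\max h_i=i$ for all $i$. Then $B$ is a feasible cardinal basis. Its extreme point is the characteristic vector of a partition of the nodes, and this partition can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
In the order $h_0,\dots,h_n$, the matrix $A_B$ is upper triangular with unit diagonal, hence nonsingular. For $i=n,\dots,0$, select $h_i$ if no previously selected hyperedge contains $i$. The selected hyperedges cover all nodes. They are also disjoint: if selected hyperedges $h_i$ and $h_j$ with $i<j$ intersected, then $i\in h_j$ by Lemma~\ref{lem:top}, so $h_i$ would not have been selected. Their characteristic vector therefore solves $Ax=b$. The scan marks each node as covered once, so it takes $O(n)$ time.
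\end{proof}

\begin{definition}[Pivoting rule]\label{def:rule}
When column $e$ enters, the singleton $\{\max e\}$ leaves if it is a leaving candidate. Otherwise the leftmost leaving candidate leaves.
\end{definition}

\begin{lemma}\label{lem:pivot}
If $k$ is active, the cardinal pivot from $B_{k-1}$ with entering column $g_k$ returns $B_k$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be the extreme points of $B_{k-1}$ and $B_k$. The only columns of these bases that contain $k$ are $e_k$ and $g_k$, respectively, so $x_{e_k}=x'_{g_k}=1$. Now $Ax=Ax'$ gives
\[
A_{g_k}=\sum_{f\in B_{k-1}}(x_f-x'_f)A_f ,
\]
that is, $y_f=x_f-x'_f\le x_f$. Hence $x_f/y_f\ge1$ whenever $y_f>0$. Since $y_{e_k}=x_{e_k}=1$, the singleton $e_k$ is a leaving candidate, and the rule picks it.
\end{proof}

\subsection{Ordinal Bases}\label{sec:ordinal}

\begin{lemma}\label{lem:ordinal}
The set $B_n$ and the sets $O_k$ for active $k$ are ordinal bases.
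\end{lemma}

\begin{proof}
All these sets have $n+1$ elements. In row $j$, the entry of $g_j$ is at most that of every greedy hyperedge containing $j$, by (G1), and it is smaller than that of every column not containing $j$. Consequently:
\begin{itemize}
\item[($*$)] If $g_j\succeq_j e$, then $B_n$ dominates $e$ in row $j$, and so does $O_k$ for every active $k>j$.
\end{itemize}
By (G2) and ($*$), the set $B_n$ dominates every column in some row.

Now fix an active $k$. Each singleton $e_i$ is dominated by $O_k$ in row $i$, because $c_{i,e_i}=0$. The rightmost column of $O_k$ is $g_k$, and $e_0\notin O_k$, so $g_k$ and all columns to its right are dominated in row $0$. Any other column $e$ is a non-singleton to the left of $g_k$. Thus either $\max e<k$, or $\max e=k$ and $e\succ_k g_k$. In both cases (G2) gives $j<k$ with $g_j\succeq_j e$, and ($*$) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

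\begin{proof}
If all hyperedges are singletons, the algorithm immediately returns the all-ones vector, which is stable. Assume otherwise.

\emph{Iterations.} Let $S_k$ be the first nonempty block. Then $g_j=e_j$ for all $j<k$, so every hyperedge in $S_k$ is eligible and $g_k$ is the leftmost non-singleton column. Thus $k$ is the first active node, and the algorithm starts from $(B_{k-1},O_k)$.

Suppose that an iteration starts from $(B_{k-1},O_k)$ for some active $k$. By~\eqref{eq:lists} the entering column is $g_k$, and by Lemma~\ref{lem:pivot} the cardinal pivot returns $B_k\neq O_k$. The ordinal pivot then removes $e_k$ from $O_k$. What remains is $B_k\setminus\{e_0\}$, which contains the non-singleton $g_k$. By Lemma~\ref{lem:scarf}, it suffices to exhibit a column outside $O_k$ that completes this set to an ordinal basis, and Lemma~\ref{lem:ordinal} provides one:
\begin{itemize}
\item If $\ell$ is the next active node after $k$, then $B_k=B_{\ell-1}$, and adding $g_\ell$ gives $O_\ell$. The next iteration starts from $(B_{\ell-1},O_\ell)$.
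\item If $k$ is the last active node, then $B_k=B_n$, and adding $e_0$ gives $B_n$. The two bases are equal, and the algorithm stops.
\end{itemize}
So there is one iteration for each active node, at most $n-1$ in all, and the final basis is $B_n$.

\emph{Stability.} By Lemma~\ref{lem:cardinal}, the output is the characteristic vector of a partition $M\subseteq B_n$ of the nodes. Given $e\in E$, use (G2) to choose $j\in e$ with $g_j\succeq_j e$. Let $g_i$ be the unique member of $M$ that contains $j$. By (G1), $g_i\succeq_j g_j\succeq_j e$, so~\eqref{eq:stable} holds at $j$. Dropping the dummy coordinate gives a stable matching of $(H,\succ)$.

\emph{Running time.} The blocks and the matrices are read off the preference lists in $O(nm)$ time. A cardinal pivot exchanges $e_k$ for $g_k$ and recomputes the extreme point in $O(n)$ time by Lemma~\ref{lem:cardinal}. The ordinal pivot that removes $e_k$ scans $S_{k+1},S_{k+2},\dots$ from left to right and brings in the first eligible column, or $e_0$ if there is none. This column is $g_\ell$ for the next active node $\ell$, and the nodes passed over have $g_j=e_j$, so all greedy hyperedges needed to test eligibility are already known. A test compares $O(n)$ entries of $C$, and no column is tested twice during the run. The total time is $O(nm+n^2)=O(nm)$.
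\end{proof}

\begin{example}
Take the path on nodes $1,2,3,4$, rooted at $4$, and write $12$ for $\{1,2\}$, and so on. With singletons omitted, let the preference lists be
\[
123\succ_1 12,\qquad 23\succ_2 12\succ_2 123,\qquad 34\succ_3 123\succ_3 23,
\]
and let $34$ be the only non-singleton containing $4$. Then $g_2=12$. The hyperedge $123$ is not eligible, because $12\succ_2 123$, so $g_3=23$. Finally $g_4=34$. The three iterations exchange $e_2,e_3,e_4$ for $12,23,34$, and they produce the matchings $\{12,3,4\}$, $\{1,23,4\}$, and $\{12,34\}$. The hyperedge $12$ leaves the matching and later returns, but it never leaves the basis.
\end{example}

\section{The Lexicographic Rule}\label{sec:lex}

The usual way to break ties among leaving candidates is the \emph{lexicographic rule}. It performs the ratio test with right-hand side $\beta_i=1+\varepsilon^{i+1}$, $0\le i\le n$, for all sufficiently small $\varepsilon>0$. With our numbering of the nodes, this general-purpose rule can replace Definition~\ref{def:rule}.

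\begin{proposition}
Scarf's algorithm visits the same bases under the lexicographic rule as under the rule of Definition~\ref{def:rule}.
\end{proposition}

\begin{proof}
Note that $\beta_0>\dots>\beta_n>0$. Let $B=\{h_0,\dots,h_n\}$ be as in Lemma~\ref{lem:cardinal}, and let $z$ be the solution of $Az=\beta$ supported on $B$. We show that $z_{h_i}>0$ by downward induction on $i$. Row $i$ reads
\[
z_{h_i}=\beta_i-\sum_{j>i\,:\,i\in h_j}z_{h_j}.
\]
If the sum is empty, we are done. Otherwise let $q$ be its smallest index. By Lemma~\ref{lem:top}, every $h_j$ in the sum contains $q$. All basic variables in row $q$ are positive by induction, so the sum is at most $\beta_q<\beta_i$.

Now let $k$ be active, and let $z$ and $z'$ be these solutions for $B_{k-1}$ and $B_k$. As in Lemma~\ref{lem:pivot}, we have $z_{e_k}=z'_{g_k}=\beta_k$ and $\beta_k y_f=z_f-z'_f$ for $f\in B_{k-1}$. The ratio of $e_k$ is $\beta_k$. Every other $f$ with $y_f>0$ has a larger ratio, because $z'_f>0$. Hence $e_k$ leaves, and Lemma~\ref{lem:pivot} holds for the lexicographic rule as well.
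\end{proof}

\section{Conclusions and Future Work}

On subtree hypergraphs, Scarf's algorithm carries out Demange's greedy procedure, with one iteration for each node that chooses a non-singleton hyperedge. This accounts for the bounds of~\cite{CFHS} and extends them beyond totally unimodular incidence matrices.

Whether Scarf's algorithm can be made polynomial on network hypergraphs remains open~\cite{CFHS,CK}. Our argument does not reach them, since the conclusion of Lemma~\ref{lem:top} fails for every numbering of a $4$-cycle. For arbitrary totally unimodular incidence matrices a polynomial bound is unlikely, as Cs\'aji~\cite{Csaji} has shown that finding a stable matching is PPAD-complete in that setting.

\end{document}
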